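\documentclass[10pt, a4paper, reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\M}{\overline{M}}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\crr}{cr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ord}{ord}

\title[Counting spherical realizations with valuations]{Counting spherical realizations of Laman graphs with valuations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
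We give a short proof that the algorithm of Gallet, Grasegger and Schicho
computes the number of complex realizations of a Laman graph on the sphere. The
proof uses no compactified moduli space, no intersection theory and no tropical
geometry. It obtains the recursion from the fact that a function on a curve has
as many zeros as its degree, and it finds the zeros by comparing transcendence
degrees.
\end{abstract}

\maketitle

\section{Introduction}

A rigid framework can usually be assembled from the same bars in several ways,
and one would like to read their number from the underlying graph. The graphs
that are generically minimally rigid in the plane are the \emph{Laman graphs}, by
work of Pollaczek-Geiringer~\cite{Geiringer} and Laman~\cite{Laman}, and the same
holds on the sphere, see~\cite{Eftekhari}. Their complex realizations were counted
in the plane by Capco et al.~\cite{Capco}, and on the sphere by Gallet, Grasegger
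and Schicho~\cite{GGS}. The latter authors turn spherical distances into
cross-ratios, and then give a recursion for the number of configurations
on~$\p^1$ with prescribed cross-ratios. Silversmith~\cite{Sil22} calls such
numbers \emph{cross-ratio degrees}.

All the proofs of this recursion that we know of go through the moduli
space~$\M_{0,m}$ of stable rational curves~\cite{Knudsen} or its tropical
counterpart. The one in~\cite{GGS} uses Keel's description of the Chow
ring~\cite{Keel}. Goldner~\cite{Goldner} obtains the recursion for tropical
curves, and Tyomkin's correspondence theorem~\cite{Tyomkin} carries it over to
algebraic ones, see \cite[Section~1.2]{Sil22}. The most economical version is that
of Brakensiek, Eur, Larson and Li \cite[Theorem~B]{BELL}, who treat more general
intersection numbers; see also \cite[Section~2]{Sil24}. It is brief once one has
constructed~$\M_{0,m}$ with its forgetful and gluing morphisms and knows how
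divisor classes pull back along them. For a recent treatment of such products by
tropical degenerations, see Griffin, Levinson, Ramadas and
Silversmith~\cite{GLRS}.

\textbf{Our result.}
We prove the main result of~\cite{GGS}, the correctness of their algorithm for
every Laman graph (Theorem~\ref{theorem:main}), without any of this theory. We
quote two textbook facts: the degree of a map is the degree of the corresponding
field extension, and the degree of a function on a curve is the number of its
zeros.

As in the earlier proofs, and as in the proof of Kontsevich's formula~\cite{KM},
one cross-ratio~$t$ is sent to zero while the others stay general. The difficulty
is to show that the points then form just two clusters, and that each such limit
counts once. Our contribution is a direct argument for this,
Proposition~\ref{proposition:zeros}. We regard a zero of~$t$ as a valuation, and
we divide by~$t$ all the coordinates that vanish there. The rescaled and the
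untouched coordinates generate a field whose transcendence degree equals the
number of cross-ratios that stay general. This forces the valuation to be trivial
on that field, and hence to be the order of vanishing in~$t$. The shape of the
limit and its multiplicity thus come from a single step, with no trees to
enumerate and no transversality or lifting statement to prove.

\textbf{Structure of the paper.}
Section~\ref{realizations} states the counting problem, and Section~\ref{line}
rewrites it in terms of cross-ratios. Section~\ref{valuations} collects the
algebra we need. Section~\ref{algorithm} proves the recursion and the correctness
of the algorithm. Section~\ref{example} works through the case of a triangle.

\section{Spherical realizations of graphs}
\label{realizations}

Let $G=(V,E)$ be a graph with $V=\{1,\dotsc,n\}$ and $n\geq 2$. It is a
\emph{Laman graph} if it has $2n-3$ edges and no subgraph on $n'\geq 2$ vertices
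has more than $2n'-3$ edges. On~$\C^3$ we use the bilinear form $\langle
P,P'\rangle=\sum_i P_iP'_i$. The \emph{complex sphere} is $S^2_\C=\{P : \langle
P,P\rangle=1\}$, and $\SO_3(\C)$ is the group of linear maps of determinant~$1$
that preserve the form.

\begin{definition}
The \emph{spherical distance} of $P,P'\in S^2_\C$ is
\[
 d_{S^2}(P,P')=\frac{1-\langle P,P'\rangle}{2}\,.
\]
A \emph{realization} of~$G$ \emph{compatible with} $\lambda\in\C^E$ is a map
$\rho\colon V\to S^2_\C$ such that $d_{S^2}(\rho(a),\rho(b))=\lambda_{ab}$ for all
$\{a,b\}\in E$.
\end{definition}

A statement holds for \emph{general}~$\lambda$ if it holds outside a proper
algebraic subset.

\textbf{Goal.} Determine the number of $\SO_3(\C)$-orbits of realizations of a
Laman graph~$G$ that are compatible with a general~$\lambda$.

We call this the \emph{number of spherical realizations} of~$G$. That it is finite
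and independent of the general~$\lambda$ is part of
Theorem~\ref{theorem:translation}.

\section{Realizations on the sphere as points on a line}
\label{line}

In this section we replace each point of the sphere by two points of
$\p^1=\p^1_\C$. The idea and the two statements come from
\cite[Section~3]{GGS}. We derive them from the classical model of~$\C^3$ by Pauli
matrices.

We represent points of~$\p^1$ by nonzero vectors of~$\C^2$, with $z=(z,1)$ and
$\infty=(1,0)$, and we write $[p,p']=\det(p,p')$. Our convention for the
\emph{cross-ratio} $\crr=\crr(p_1,p_2,p_3,p_4)$ is
\begin{equation}
\label{eq:cr}
 \crr=\frac{[p_1,p_2][p_3,p_4]}{[p_1,p_3][p_2,p_4]}\,,
 \qquad\text{so that}\qquad
 1-\crr=\frac{[p_1,p_4][p_2,p_3]}{[p_1,p_3][p_2,p_4]}\,.
\end{equation}
It is invariant under~$\PGL_2(\C)$, and $\crr(0,t,1,\infty)=t$.

We identify~$\C^3$ with the space of traceless $2\times2$ matrices by
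\[
 P\mapsto X_P=\begin{pmatrix}P_3&P_1-iP_2\\ P_1+iP_2&-P_3\end{pmatrix},
 \qquad \tr(X_PX_{P'})=2\langle P,P'\rangle .
\]
The matrix $\Pi_P=(1+X_P)/2$ has trace~$1$ and determinant $(1-\langle
P,P\rangle)/4$. Hence $P\mapsto\Pi_P$ is a bijection from~$S^2_\C$ to the set of
projections of rank one.

\begin{definition}
The \emph{lifts} $P^l,P^r\in\p^1$ of $P\in S^2_\C$ are the image and the kernel
of~$\Pi_P$.
\end{definition}

\begin{lemma}
\label{lemma:distance}
For $P,R\in S^2_\C$ we have $d_{S^2}(P,R)=\crr(P^l,R^l,P^r,R^r)$.
\end{lemma}
\begin{proof}
We compute the trace of $\Pi_P(1-\Pi_R)$ in two ways. First, it equals
$\tr\bigl((1+X_P)(1-X_R)\bigr)/4=d_{S^2}(P,R)$. Second, for $u\in\C^2$ we have
\[
 \Pi_Pu=\frac{[u,P^r]}{[P^l,P^r]}\,P^l,
 \qquad
 (1-\Pi_R)u=\frac{[u,R^l]}{[R^r,R^l]}\,R^r .
\]
So $\Pi_P(1-\Pi_R)$ maps~$\C^2$ into the line~$P^l$, and it multiplies the
vector~$P^l$ by the stated cross-ratio.
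\end{proof}

\begin{proposition}
\label{proposition:lifts}
The map $P\mapsto(P^l,P^r)$ is a bijection from~$S^2_\C$ to the set of ordered
pairs of distinct points of~$\p^1$. It turns the action of~$\SO_3(\C)$ into the
action of~$\PGL_2(\C)$.
\end{proposition}
\begin{proof}
A projection of rank one is determined by its image and its kernel, which can be
any two distinct lines. Conjugation by $A\in\PGL_2(\C)$ moves both lines by~$A$.
It also preserves the trace form on traceless matrices, so we get a homomorphism
$\PGL_2(\C)\to\operatorname{O}_3(\C)$. This is injective, since only scalars
commute with all traceless matrices. Its image is a closed connected subgroup of
dimension~$3$, and is therefore~$\SO_3(\C)$.
\end{proof}

\section{Degrees and valuations}
\label{valuations}

The material in this section is standard. We begin with the first of our two
quoted facts.

\begin{theorem}[{\cite[Proposition~7.16]{Harris}}]
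\label{theorem:fiber}
Let $X$ be an irreducible complex variety of dimension~$r$, and let
$f=(f_1,\dotsc,f_r)\colon X\to\C^r$ be a morphism. If the~$f_i$ are algebraically
independent over~$\C$, then the degree $[\C(X):\C(f)]$ is finite and equals the
cardinality of a general fiber of~$f$.
\end{theorem}

If the~$f_i$ are algebraically dependent, then the image of~$f$ lies in a
hypersurface, and a general fiber is empty.

By a \emph{valuation} of a field $F\supseteq\C$ we mean a surjective homomorphism
$w\colon F^\times\to\Z$ that vanishes on~$\C^\times$ and satisfies
$w(f+g)\geq\min\{w(f),w(g)\}$, where $w(0)=\infty$. Its \emph{residue field} is
$\kappa(w)=\{w\geq0\}/\{w>0\}$. We say that $w$ is \emph{trivial} on a
subfield~$k$ if it vanishes on~$k^\times$; taking residues then embeds~$k$
in~$\kappa(w)$. The basic example is the order of vanishing at $t=0$ on a rational
function field~$k(t)$. It is trivial on~$k$ and has residue field~$k$.

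The second fact says that a function on a curve has as many zeros as its degree.
It is the identity $\sum e_if_i=n$ for the discrete valuation ring~$k[t]_{(t)}$.

\begin{theorem}[{\cite[Chapter~I, \S4, Propositions~10 and~11]{Serre}}]
\label{theorem:zeros}
Let $k\supseteq\C$ be a field, let $t$ be transcendental over~$k$, and let $F$ be
a finite extension of~$k(t)$. Then
\[
 [F:k(t)]=\sum_w w(t)\,[\kappa(w):k]\,,
\]
where $w$ runs over the valuations of~$F$ that are trivial on~$k$ and satisfy
$w(t)>0$.
\end{theorem}

\begin{lemma}
\label{lemma:trivial}
Let $w$ be a valuation of~$F$ that is trivial on a subfield~$k$.
\begin{enumerate}
 \item[(a)] If $s\in F^\times$ is algebraic over~$k$, then $w(s)=0$.
 \item[(b)] If $F=k(t)$ and $w(t)>0$, then $w$ is the order of vanishing at $t=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $s\in F^\times$ with $w(s)>0$, and let $H\in k[T]$ be nonzero. The nonzero
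terms of~$H(s)$ have distinct values, so $w(H(s))=w(s)\ord_{T=0}H$. In particular
$H(s)\neq0$. Applied to an element or to its inverse, this gives~(a). Applied to
$s=t$, it shows that $w$ is $w(t)$ times the order of vanishing. Since $w$ is
surjective, $w(t)=1$, which gives~(b).
\end{proof}

\begin{definition}
A tuple $f=(f_1,\dotsc,f_r)$ in~$F$ is \emph{$w$-independent} if $w(H(f))=0$ for
every nonzero $H\in\C[T_1,\dotsc,T_r]$. For $g,h\in F^\times$ we write $g\sim h$
if $g/h$ has residue~$1$, that is, if $w(g/h-1)>0$.
\end{definition}

\begin{remark}
\label{remark:independent}
Each of the following is a restatement of $w$-independence:
\begin{itemize}
 \item the $f_i$ are algebraically independent over~$\C$, and $w$ is trivial
 on~$\C(f)$;
 \item all $w(f_i)=0$, and the residues of the~$f_i$ are algebraically independent
 over~$\C$.
\end{itemize}
By the second one, if $f_i\sim g_i$ for all~$i$, then $f$ is $w$-independent if
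and only if $g$ is.
\end{remark}

\section{The recursion and the algorithm}
\label{algorithm}

We first express the number of spherical realizations as a cross-ratio degree. We
then prove the recursion for all cross-ratio degrees.

\begin{definition}
Let $N$ be a finite set with $|N|\geq3$, and let $Q$ be a list, possibly with
repetitions, of $4$-tuples of distinct elements of~$N$. For points $z=(z_i)_{i\in
N}$ of~$\p^1$ and $q=(a,b,c,d)$, put $\crr_q(z)=\crr(z_a,z_b,z_c,z_d)$. If
$|Q|=|N|-3$, the \emph{cross-ratio degree} $\deg(N,Q)$ is the number of
$\PGL_2(\C)$-orbits of tuples~$z$ of distinct points with $\crr_q(z)=\lambda_q$
for all $q\in Q$, where $\lambda\in\C^Q$ is general. If $|Q|\neq|N|-3$, we put
$\deg(N,Q)=0$.
\end{definition}

Suppose that $|Q|=|N|-3$, and choose any three elements of~$N$. Each orbit contains
exactly one tuple with the corresponding points at $0,1,\infty$. The other
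coordinates range over a dense open subset of~$\C^{|N|-3}$; let $F$ be the field
of rational functions in them. By Theorem~\ref{theorem:fiber}, the cross-ratio
degree is well defined, and
\begin{equation}
\label{eq:degree}
 \deg(N,Q)=
 \begin{cases}
  [F:\C(\crr_q : q\in Q)] & \text{if the $\crr_q$ are algebraically independent,}\\
  0 & \text{otherwise.}
 \end{cases}
\end{equation}

\begin{theorem}
\label{theorem:translation}
Let $G$ be a Laman graph on $\{1,\dotsc,n\}$. Let $N_G=\{1,\dotsc,2n\}$, and let
$Q_G$ consist of one tuple $(a,b,a+n,b+n)$ for each edge $\{a,b\}$. Then the
number of spherical realizations of~$G$ is $\deg(N_G,Q_G)$.
\end{theorem}
\begin{proof}
By Lemma~\ref{lemma:distance} and Proposition~\ref{proposition:lifts}, we have to
count the $\PGL_2(\C)$-orbits of tuples $z\in(\p^1)^{2n}$ with $z_v\neq z_{v+n}$
for all vertices~$v$ and $\crr_q(z)=\lambda_q$ for all $q\in Q_G$. Fix an edge
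$\{a,b\}$. We may assume $\lambda_{ab}\neq0,1$, and then $z_a,z_{a+n},z_{b+n}$ are
distinct by~\eqref{eq:cr}. So each orbit contains exactly one tuple with these
three points at $0,1,\infty$. The tuples normalized in this way, with $z_v\neq
z_{v+n}$ for all~$v$, form a dense open subset of~$(\p^1)^{2n-3}$. It has function
field~$F$, and the $2n-3$ functions~$\crr_q$ are regular on it. Now apply
Theorem~\ref{theorem:fiber} and compare with~\eqref{eq:degree}.
\end{proof}

From now on let $|Q|=|N|-3\geq1$. Fix an entry $\bar q=(a,b,c,d)$ of~$Q$, and let
$Q'$ be the list of the other $r=|N|-4$ entries.

\begin{definition}
\label{definition:splitting}
A \emph{splitting} is a partition $N=I\sqcup J$ with $a,b\in I$ and $c,d\in J$. It
is \emph{admissible} if no tuple of~$Q'$ has exactly two elements in~$I$. In that
case, let $Q_I$ be the list of the tuples of~$Q'$ with at least three elements
in~$I$, where the element outside~$I$, if there is one, is replaced by a new
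symbol~$\ast$. Define $Q_J$ in the same way, and put
\[
 \delta_{I,J}=\deg(I\cup\{\ast\},Q_I)\cdot\deg(J\cup\{\ast\},Q_J)\,.
\]
\end{definition}

\begin{theorem}
\label{theorem:recursion}
We have $\deg(N,Q)=\sum\delta_{I,J}$, where the sum is over the admissible
splittings.
\end{theorem}

To prove this, normalize $(z_a,z_c,z_d)=(0,1,\infty)$, so that $F$ is the field of
rational functions in the other $r+1$ coordinates. Put
\[
 t=z_b=\crr_{\bar q}(z),\qquad f_q=\crr_q(z),\qquad f=(f_q)_{q\in Q'}\,.
\]

\emph{From splittings to valuations.} Given a splitting, put
\[
 x_i=z_i/t\quad(i\in I),\qquad y_j=1/z_j\quad(j\in J),\qquad x_\ast=y_\ast=\infty\,.
\]
Then $(x_a,x_b,x_\ast)=(y_d,y_c,y_\ast)=(0,1,\infty)$. Let $L_I\subset F$ be the
field generated over~$\C$ by the remaining $x_i$ and~$y_j$. These $r$ elements
together with~$t$ generate~$F$, so all $r+1$ of them are algebraically
independent. Thus $L_I$ has transcendence degree~$r$, and $F=L_I(t)$ is a rational
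function field. Let $v_I$ be the order of vanishing at $t=0$ on~$L_I(t)$. It has
$v_I(t)=1$ and residue field~$L_I$.

If the splitting is admissible, each $q\in Q'$ gives a tuple~$\tilde q$ of~$Q_I$
or of~$Q_J$. Accordingly we put $g_q=\crr_{\tilde q}(x)$ or $g_q=\crr_{\tilde
q}(y)$. This defines an $r$-tuple $g=(g_q)_{q\in Q'}$ in~$L_I$, and we have
\begin{equation}
\label{eq:product}
 \delta_{I,J}=
 \begin{cases}
  [L_I:\C(g)] & \text{if the $g_q$ are algebraically independent,}\\
  0 & \text{otherwise.}
 \end{cases}
\end{equation}
Indeed, there are $|I|-2$ variables~$x_i$ and $|J|-2$ variables~$y_j$, and these
numbers add up to $r=|Q_I|+|Q_J|$. If $|Q_I|\neq|I|-2$, then one side has more
functions than variables, so the~$g_q$ are dependent, and $\delta_{I,J}=0$ by
definition. Otherwise $g$ is the product of the two maps whose general fibers are
counted by the factors of~$\delta_{I,J}$, and Theorem~\ref{theorem:fiber} applies.

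\emph{From valuations to splittings.} A valuation~$w$ of~$F$ with $w(t)>0$
determines the splitting
\[
 I=\{i\in N\setminus\{d\} : w(z_i)>0\},\qquad J=N\setminus I\,.
\]
The splitting determined by~$v_I$ is $(I,J)$, so different splittings give
different valuations~$v_I$.

\begin{lemma}
\label{lemma:leading}
Let $w$ be a valuation of~$F$ with $w(t)>0$, and let $(I,J)$ be its splitting.
\begin{enumerate}
 \item[(a)] If $f$ is $w$-independent, then $(I,J)$ is admissible.
 \item[(b)] If $(I,J)$ is admissible, then $f_q\sim g_q$ for all $q\in Q'$.
\end{enumerate}
\end{lemma}
\begin{proof}
Represent the points by the vectors $p_i=(z_i,1)$ for $i\in I$ and $p_j=(1,y_j)$
for $j\in J$. Since $w(z_i)>0$ and $w(y_j)\geq0$, for $i,i'\in I$ and $j,j'\in J$
we have
\[
 w([p_i,p_{i'}])>0,\qquad w([p_j,p_{j'}])\geq0,\qquad [p_j,p_i]=1-z_iy_j\sim1\,.
\]

(a) Suppose that $q\in Q'$ has the elements $i,i',j,j'$. Of the three products of
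brackets in~\eqref{eq:cr}, one is $\pm[p_i,p_{i'}][p_j,p_{j'}]$ and has positive
value, while the other two have value zero. Hence $w(f_q)\neq0$ or
$w(1-f_q)\neq0$, and $f$ is not $w$-independent.

(b) Suppose that $q$ has at least three elements in~$I$. If it has an element
$j\in J$, replace~$p_j$ by $(1,0)=\infty$. This turns each bracket $[p_j,p_i]$
into~$1$, so it changes~$f_q$ by a factor with residue~$1$. The new cross-ratio
equals~$g_q$, by invariance under $z\mapsto z/t$. If $q$ has at least three
elements in~$J$, replace in the same way~$p_i$ by $(0,1)=0$, and use $z\mapsto
1/z$.
\end{proof}

The next statement is the heart of the proof.

\begin{proposition}
\label{proposition:zeros}
The valuations~$w$ of~$F$ such that $w(t)>0$ and $f$ is $w$-independent are
exactly the~$v_I$ for which $(I,J)$ is admissible and $\delta_{I,J}\neq0$.
\end{proposition}
\begin{proof}
Let $w$ be such a valuation. By Lemma~\ref{lemma:leading} and
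Remark~\ref{remark:independent}, its splitting $(I,J)$ is admissible and $g$ is
$w$-independent. So the $r$ elements $g_q\in L_I$ are algebraically independent,
and $w$ is trivial on~$\C(g)$. In particular $\delta_{I,J}\neq0$
by~\eqref{eq:product}. The field~$L_I$ has transcendence degree~$r$, so it is
algebraic over~$\C(g)$. By Lemma~\ref{lemma:trivial}(a), $w$ is trivial on~$L_I$.
Since $F=L_I(t)$, Lemma~\ref{lemma:trivial}(b) gives $w=v_I$.

Conversely, let $(I,J)$ be admissible with $\delta_{I,J}\neq0$. The~$g_q$ are
algebraically independent by~\eqref{eq:product}, and they lie in~$L_I$, on which
$v_I$ is trivial. So $g$ is $v_I$-independent, and by Lemma~\ref{lemma:leading}(b)
so is~$f$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:recursion}]
Put $k=\C(f)$. Suppose first that the~$f_q$ and~$t$ are algebraically independent,
so that $\deg(N,Q)=[F:k(t)]$. The valuations in Theorem~\ref{theorem:zeros} are
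then those of Proposition~\ref{proposition:zeros}. For each of these~$v_I$, the
residue of~$f_q$ is~$g_q$ by Lemma~\ref{lemma:leading}(b), so the image of~$k$ in
$\kappa(v_I)=L_I$ is~$\C(g)$. Hence $v_I$ contributes
\[
 v_I(t)\,[\kappa(v_I):k]=[L_I:\C(g)]=\delta_{I,J}\,,
\]
and the formula follows.

Suppose now that the~$f_q$ and~$t$ are algebraically dependent, so that
$\deg(N,Q)=0$. If some $\delta_{I,J}$ were nonzero, then by
Proposition~\ref{proposition:zeros} the~$f_q$ would be algebraically independent
and $v_I$ would be trivial on~$k$. As $v_I(t)=1$, Lemma~\ref{lemma:trivial}(a)
would make $t$ transcendental over~$k$, a contradiction. So the sum is zero as
well.
\end{proof}

In the notation of Definition~\ref{definition:splitting}, the algorithm
of~\cite{GGS} reads as follows.

\renewcommand{\thealgorithm}{}
\begin{algorithm}[H]
\caption{\texttt{CountRealizations} (Gallet, Grasegger, Schicho)}
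\begin{algorithmic}[1]
 \Require A finite set $N$ and a list $Q$ of $|N|-3$ tuples, each of four distinct
 elements of~$N$.
 \If{$|N|\leq4$}
  \State \Return $1$
 \EndIf
 \State Choose any entry $\bar q$ of $Q$, and let $s\gets0$.
 \For{each admissible splitting $(I,J)$ with $|Q_I|=|I|-2$ and $|Q_J|=|J|-2$}
  \State $s_I\gets\texttt{CountRealizations}(I\cup\{\ast\},Q_I)$
  \State $s_J\gets\texttt{CountRealizations}(J\cup\{\ast\},Q_J)$
  \State $s\gets s+s_Is_J$
 \EndFor
 \State \Return $s$
\end{algorithmic}
\end{algorithm}

\begin{theorem}
\label{theorem:main}
For any choices of the entries~$\bar q$, the algorithm terminates and returns
$\deg(N,Q)$. In particular, for every Laman graph~$G$, on input $(N_G,Q_G)$ it
returns the number of realizations of~$G$ on the complex sphere with general
spherical distances, up to~$\SO_3(\C)$.
\end{theorem}
\begin{proof}
We use induction on~$|N|$. If $|N|=3$, then $F=\C$. If $|N|=4$, then $F$ is
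generated by the single cross-ratio. In both cases $\deg(N,Q)=1$
by~\eqref{eq:degree}. For larger~$N$, the recursive calls are made on smaller
sets, because $|I|,|J|\geq2$. The admissible splittings that the loop omits have
$\delta_{I,J}=0$ by definition. So the output is $\sum\delta_{I,J}$, which equals
$\deg(N,Q)$ by Theorem~\ref{theorem:recursion}. The last claim follows from
Theorem~\ref{theorem:translation}.
\end{proof}

\begin{remark}
Our lists $Q_I$ and $Q_J$ are called $Q_{4,0}\cup Q'_{3,1}$ and $Q_{0,4}\cup
Q'_{1,3}$ in~\cite{GGS}. In the arXiv version, the second cardinality test of the
pseudocode has the misprint $Q_{4,0}$ for~$Q_{0,4}$; we follow the text that
precedes it.
\end{remark}

\begin{remark}
Of the Laman condition we used only $|E|=2n-3$, so Theorem~\ref{theorem:main}
holds for all graphs with this number of edges. In particular, the proof does not
rely on the rigidity of Laman graphs on the sphere, which amounts to saying that
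for them the output is nonzero.
\end{remark}

\begin{remark}
In the language of the earlier proofs, $v_I$ is the order of vanishing along the
boundary divisor~$D_{I,J}$ of~$\M_{0,|N|}$, and $x,y,t$ are the usual coordinates
for smoothing a node. For $w=v_I$, Lemma~\ref{lemma:leading} is the familiar
description of cross-ratios along~$D_{I,J}$; compare \cite{Keel} and
\cite[Section~2]{Brown}. The compactification becomes unnecessary because the same
computation is valid for every valuation with $w(t)>0$, before one knows how fast
the points approach each other.
\end{remark}

\section{A computed example}
\label{example}

We illustrate Proposition~\ref{proposition:zeros} with the triangle. Here $Q_G$
consists of $\bar q=(1,2,4,5)$, $(1,3,4,6)$ and $(2,3,5,6)$. With
$(z_1,z_2,z_4,z_5)=(0,t,1,\infty)$, the tuple $f=(\alpha,\beta)$ is given by
\[
 \alpha=\frac{z_3(1-z_6)}{z_3-z_6}\,,\qquad \beta=\frac{z_3-t}{z_3-z_6}\,.
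\]
Two of the four splittings are admissible:
\begin{align*}
 I&=\{1,2\}, & g&=\Bigl(\frac{y_6-1}{y_6-y_3},\ \frac{y_6}{y_6-y_3}\Bigr),\\
 I&=\{1,2,3,6\}, & g&=\Bigl(\frac{x_3}{x_3-x_6},\ \frac{x_3-1}{x_3-x_6}\Bigr).
\end{align*}
In both cases $\C(g)=L_I$. So there are $1+1=2$ realizations, namely a triangle
and its mirror image.

The two valuations can also be seen directly. Eliminating~$z_6$ gives
\[
 (1-\beta)\,z_3^2+(\beta-\alpha-t)\,z_3+\alpha t=0\,,
\]
and the two solutions in power series in~$t$ over $\C(\alpha,\beta)$ are
\begin{align*}
 (z_3,z_6)&=\Bigl(\frac{\alpha-\beta}{1-\beta},\ \frac{\beta-\alpha}{\beta}\Bigr)+O(t),\\
 (z_3,z_6)&=t\,\Bigl(\frac{\alpha}{\alpha-\beta},\ \frac{\alpha-1}{\alpha-\beta}\Bigr)+O(t^2).
\end{align*}
In the first, neither coordinate vanishes at $t=0$. In the second, both vanish to
order exactly one, as the proposition predicts.

\end{document}
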